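\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hy}{\mathbb H}
\newcommand{\SL}{\widetilde{\mathrm{SL}_2}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Flexible exponents: a short proof]{Flexible exponents of geometric 3-manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flexible exponent $\alpha(M)$ is the polynomial rate at which the degree of a self-map of $M$ can grow with its Lipschitz constant. Duan, Lin, Wang, Wang and Wei computed it for all closed orientable geometric 3-manifolds:
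\[
\begin{tabular}{c|c|c|c|c|c}
\toprule
Geometry & $\mathbb S^3,\ \E^3,\ \mathbb S^2\times\E^1$ & Nil & Sol & $\hy^2\times\E^1$ & $\hy^3,\ \SL$\\ \midrule
$\alpha(M)$ & $3$ & $8/3$ & $2$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\]
We give a short proof of their theorem. The hardest step, the construction of a Legendrian map on an arbitrary Nil manifold, is done by a closed formula. One averaging argument gives the lower bounds for $\E^3$, Sol and $\hy^2\times\E^1$ together. The upper bounds use no theorem on deforming maps to coverings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented Riemannian manifold. A self-map of $M$ of large degree has to stretch distances, and one can ask by how much. The question goes back to Gromov \cite{Gr1}. For simply connected manifolds it was studied by Berdnikov, Guth and Manin \cite{BGM}. Duan, Lin, Wang, Wang and Wei \cite{DLWWW} introduced the following invariant.

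\begin{defn}
The \emph{flexible exponent} $\alpha(M)$ is the infimum of the numbers $\alpha\geqslant0$ for which there is a constant $C$ with $|\deg f|\leqslant C(\lip f)^\alpha$ for every Lipschitz map $f:M\to M$.
\end{defn}

\subsection{Exponents of geometric 3-manifolds}

A closed 3-manifold is \emph{geometric} if it is a quotient $\Gamma\backslash X$, where $X$ is one of Thurston's eight model spaces and $\Gamma$ is a discrete group of isometries acting freely. Our purpose is to give a simpler proof of the main theorem of \cite{DLWWW}. The non-geometric case is treated in \cite{LSW}.

\begin{thm}[{\cite[Theorem 1.2]{DLWWW}}]\label{main}
For a closed connected orientable $3$-manifold $M$ with geometry $X$,
\[
\alpha(M)=\begin{cases}
3, & X=\mathbb S^3,\ \E^3,\ \mathbb S^2\times\E^1,\\
8/3, & X=\mathrm{Nil},\\
2, & X=\mathrm{Sol},\\
1, & X=\hy^2\times\E^1,\\
0, & X=\hy^3,\ \SL.
\end{cases}
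\]
\end{thm}

Besides textbook algebraic topology, we use the standard description of geometric 3-manifolds \cite{Sc}, recalled at the start of Sections \ref{sec:nil} and \ref{sec:proof}. We also use the fact that self-maps of closed oriented hyperbolic manifolds have degree $0$ or $\pm1$, because the simplicial volume is positive \cite{Gr2}.

The original proof relies in addition on Thom's realization theorem, on theorems of Waldhausen, Rong and Wang about maps between 3-manifolds, and on the study of self-maps in \cite{SWW,SWWZ}. None of these is needed here. Its three separate lower bounds for $\E^3$, Sol and $\hy^2\times\E^1$ become Lemma \ref{torus}, and its case-by-case lifting arguments become Lemma \ref{lift}. We keep from \cite{DLWWW} the maps of spheres in Section \ref{sec:three} and the ideas behind the upper bounds for Nil and Sol, namely Poincar\'e duality and comparison of the monodromy with its powers.

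\subsection{Legendrian maps on Nil manifolds}

A Nil manifold is Seifert fibered, and the planes orthogonal to the fibers form a contact structure.

\begin{defn}[\cite{DLWWW}]
A smooth self-map of a Nil manifold is \emph{Legendrian} if it is homotopic to the identity and its derivative sends vectors tangent to the fibers into the contact planes.
\end{defn}

\begin{thm}[{Nil case of \cite[Theorem 1.7]{DLWWW}}]\label{legendrian}
Every closed {\rm Nil} manifold has a Legendrian map.
\end{thm}

The exponent $8/3$ is attained by placing a Legendrian map between two dilations. This idea is due to \cite{DLWWW}, and most of their proof goes into constructing the two ingredients.

Their Legendrian map is built from a fiberwise polynomial map, the exponential map of the base, two applications of the implicit function theorem, a canonical reparametrization of each fiber, and parallel transport. Ours is formula \eqref{formula} below. Its closest predecessor is \cite[Example 5.6]{DLWWW}, an explicit solution with two frequencies on the quotient of Nil by the integer Heisenberg group. Distinct frequencies subject to local congruences also occur in \cite[Proposition 3.3]{DLWWW}. The new point is that the cross terms between frequencies have an explicit equivariant primitive on every Nil manifold, which makes all the other steps unnecessary. The further results of \cite{DLWWW} on Legendrian and inverse Legendrian maps are not needed for Theorem \ref{main}, and we do not reprove them.

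Expanding self-coverings were constructed by Epstein and Shub \cite{ES} on flat manifolds, and by Lee and Lee \cite{LL} on 2-step infra-nilmanifolds; see \cite{DD} for the general theory. As in those works, our dilations come from making the translation parts of $\Gamma$ rational. For Nil this takes only a change of origin (Lemma \ref{dilation}), so the list of Euclidean orbifolds and the space of lifted representations in \cite[Lemma 5.5]{DLWWW} are avoided.

\section{The flexible exponent}

Any two metrics on $M$ are bi-Lipschitz equivalent, so $\alpha(M)$ does not depend on the metric. By embedding $M$ in Euclidean space, mollifying and projecting back, a Lipschitz self-map can be homotoped to a smooth one, while its Lipschitz constant grows by a factor depending only on $M$. We therefore consider only smooth maps, for which $\lip f=\sup\|df\|$.

\subsection{Bounding from above}

The following estimate is standard.

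\begin{lem}\label{eigen}
Let $f$ be a self-map of a closed oriented Riemannian $3$-manifold $M$, of degree $d\ne0$ and Lipschitz constant $L$. Then $|d|\leqslant L^3$, and every eigenvalue $\mu$ of $f^*$ on $H^1(M;\C)$ satisfies
\[
|\mu|\leqslant L,\qquad |d|\leqslant|\mu|\,L^2.
\]
\end{lem}

\begin{proof}
For $c\in H^p(M;\C)$ let $\|c\|$ be the infimum, over forms $\eta$ representing $c$, of the supremum of $|\eta(v_1,\dots,v_p)|$ over unit vectors $v_i$. This is a norm, since a nonzero class has a nonzero period. As $\|f^*c\|\leqslant L^p\|c\|$, the eigenvalues of $f^*$ on $H^p$ have modulus at most $L^p$. The cases $p=3$ and $p=1$ give the first two inequalities. The cup product pairing of $H^1$ with $H^2$ is perfect, and $f^*$ multiplies it by $d$. Hence $\mu\neq0$ and $d/\mu$ is an eigenvalue on $H^2$, which gives the third.
\end{proof}

\subsection{Bounding from below}

To prove $\alpha(M)\geqslant a/b$ it suffices to find, for infinitely many positive integers $k$, self-maps $f_k$ with $\deg f_k\geqslant k^a$ and $\lip f_k=O(k^b)$. The next lemma produces such maps by a geometric form of the transfer argument.

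\begin{lem}\label{torus}
Let $T$ be an $r$-torus and let $M=Q\backslash(Y\times T)$ be a closed oriented manifold, where $Q$ acts freely and properly by maps
\[
q(y,v)=(qy,\ A_qv+b_q),\qquad A_q\in\operatorname{Aut}T,\quad b_q\in T.
\]
If a finite-index subgroup of $Q$ preserves the graph of a smooth map $Y\to T$, then $\alpha(M)\geqslant r$.
\end{lem}

\begin{proof}
The $Q$-orbit of this graph consists of the graphs of finitely many maps $h_1,\dots,h_m$. Put
\[
F_k(y,v)=\Big(y,\ v+k\sum_{j=1}^m\big(v-h_j(y)\big)\Big).
\]
Replacing $(y,v)$ by $q(y,v)$ permutes the differences $v-h_j(y)$ and applies $A_q$ to each. So $F_k$ commutes with $Q$ and induces a map $f_k:M\to M$. Like $F_k$, this is an orientation-preserving covering with $(1+km)^r$ sheets.

Choose a compact $K\subset Y$ such that $K\times T$ maps onto $M$. The map $F_k$ preserves $K\times T$, and its derivative there is $O(k)$. Hence $\lip f_k=O(k)$.
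\end{proof}

\section{Legendrian maps and dilations}\label{sec:nil}

Put $\omega(z,z')=\im(\bar zz')$. We identify Nil with the group $G=\C\times\R$ with product
\[
(z,t)\cdot(z',t')=\big(z+z',\ t+t'+\omega(z,z')\big)
\]
and left-invariant metric $|dz|^2+\theta^2$, where $\theta=dt-\omega(z,dz)$. The fibers are tangent to $\partial_t$, and the contact planes are $\ker\theta$. An element $A\in O(2)$ acts on $G$ by the automorphism $A(z,t)=(Az,(\det A)t)$.

Let $M=\Gamma\backslash G$ be a closed Nil manifold. By \cite[\S4]{Sc}, every $\gamma\in\Gamma$ has the form
\[
\gamma(x)=(z_\gamma,t_\gamma)\cdot A_\gamma(x),\qquad A_\gamma\in O(2).
\]
Moreover, the induced group of isometries of $\C$ is discrete, and the left translations in $\Gamma$ form a cocompact lattice $N\subset G$, which is normal and of finite index in $\Gamma$.

\subsection{Constructing Legendrian maps}

A \emph{wave of frequency} $\lambda\in\R$ is a smooth function $u:G\to\C$ such that
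\[
\partial_tu=i\lambda u,\qquad u\circ\gamma=A_\gamma u\quad\text{for all }\gamma\in\Gamma.
\]
The modulus of a wave is $\Gamma$-invariant and independent of $t$.

\begin{lem}\label{waves}
There are waves $u_1,\dots,u_n$ with distinct positive frequencies $\lambda_1,\dots,\lambda_n$ such that $\sum_j\lambda_j|u_j|^2=1$.
\end{lem}

\begin{proof}
We first show that each $p\in\C$ lies in an open disk $D$ such that there are waves of arbitrarily large frequency without zeros on $D\times\R$. After conjugating $\Gamma$ by a left translation, we may assume $p=0$.

The stabilizer $\Gamma_0$ of the line $\{0\}\times\R$ contains $[N,N]\neq1$ and acts freely and discretely on that line. It is therefore generated by a screw motion $\sigma(z,t)=(e^{i\psi}z,t+\tau)$ with $\tau>0$. Let $\rho$ be a rotation-invariant bump function on $\C$, positive on a disk $D$ about $0$, whose support is so small that its copies centered at the points of the orbit of $0$ are disjoint. For any $\lambda$ with $\lambda\tau\equiv\psi\pmod{2\pi}$, the function $v=\rho(z)e^{i\lambda t}$ satisfies $v\circ\sigma=A_\sigma v$. So the locally finite sum
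\[
u=\sum_{\gamma\in\Gamma/\Gamma_0}A_\gamma\,(v\circ\gamma^{-1})
\]
is well defined, satisfies $u\circ\gamma=A_\gamma u$, and equals $v$ on $D\times\R$. Also $\partial_tu=i\lambda u$, because $\gamma$ multiplies $\partial_t$ by $\det A_\gamma$, while $A_\gamma i=(\det A_\gamma)\,iA_\gamma$.

The images of finitely many sets $D\times\R$ cover $M$. Choose a wave $u_j$ for each, with distinct positive frequencies $\lambda_j$. The function $\sum_j\lambda_j|u_j|^2$ is positive, $\Gamma$-invariant and independent of $t$. Divide every $u_j$ by its square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{legendrian}]
With the waves of Lemma \ref{waves}, define $\varphi:G\to G$ by
\begin{equation}\label{formula}
\varphi(x)=x\cdot\big(u(x),w(x)\big),\qquad u=\sum_ju_j,\qquad
w=\sum_{j<l}\frac{\lambda_l+\lambda_j}{\lambda_l-\lambda_j}\,\omega(u_j,u_l).
\end{equation}
We have $u\circ\gamma=A_\gamma u$ and $w\circ\gamma=(\det A_\gamma)w$. Hence the maps $x\mapsto x\cdot(su(x),sw(x))$, $0\leqslant s\leqslant1$, commute with $\Gamma$. So $\varphi$ descends to a self-map of $M$ homotopic to the identity.

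In coordinates, $\varphi(z,t)=(z+u,\ t+w+\omega(z,u))$. Therefore
\[
\theta(\varphi_*\partial_t)=1+\partial_tw+\omega(z,\partial_tu)-\omega(z+u,\partial_tu)
=1+\partial_tw-\omega(u,\partial_tu).
\]
Since $\partial_t\,\omega(u_j,u_l)=(\lambda_l-\lambda_j)\re(\bar u_ju_l)$, we have
\[
\omega(u,\partial_tu)=\sum_j\lambda_j|u_j|^2+\sum_{j<l}(\lambda_l+\lambda_j)\re(\bar u_ju_l)=1+\partial_tw.
\]
Thus $\theta(\varphi_*\partial_t)=0$.
\end{proof}

\subsection{Constructing dilations}

The dilation $\delta_k(z,t)=(kz,k^2t)$ is an automorphism of $G$ that commutes with $O(2)$.

\begin{lem}\label{dilation}
After conjugating $\Gamma$ by a left translation, there is an integer $m\geqslant1$ such that $\delta_k$ descends to $M$ for every positive $k\equiv1\pmod m$.
\end{lem}

\begin{proof}
Conjugation in $G$ is given by
\begin{equation}\label{conj}
(z,t)\cdot(v,s)\cdot(z,t)^{-1}=\big(v,\ s+2\omega(z,v)\big).
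\end{equation}
Choose two elements of $N$ whose first coordinates $a,b$ are independent over $\R$. By \eqref{conj} we can conjugate $\Gamma$ so that they become $(a,0)$ and $(b,0)$. Put
\[
V=\Q a+\Q b,\qquad W=\Q\,\omega(a,b),\qquad N'=(2\Z a+2\Z b)\times2\Z\,\omega(a,b).
\]
The commutator of the two elements is $(0,2\omega(a,b))$. So the group they generate contains $N'$ and lies in $V\times W$. It is cocompact, hence of finite index in $N$. Since $(z,t)^n=(nz,nt)$, it follows that
\[
N'\subset N\subset V\times W.
\]

Next we arrange that $(z_\gamma,t_\gamma)\in V\times W$ for all $\gamma\in\Gamma$. For $v\in\{a,b\}$, the element
\[
\gamma\,(v,0)\,\gamma^{-1}=\big(A_\gamma v,\ 2\omega(z_\gamma,A_\gamma v)\big)
\]
lies in $N$. Thus $A_\gamma V=V$ and $\omega(z_\gamma,V)\subset W$, which forces $z_\gamma\in V$. The group law now gives
\[
t_{\gamma\gamma'}\equiv t_\gamma+(\det A_\gamma)\,t_{\gamma'}\pmod W.
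\]
On $\Gamma_+=\{\gamma:\det A_\gamma=1\}$, the map $\gamma\mapsto t_\gamma$ is therefore a homomorphism to the torsion-free group $\R/W$. It vanishes on the finite-index subgroup $N$, so it is zero. If there is an element $\gamma_0\in\Gamma\setminus\Gamma_+$, conjugate $\Gamma$ by $(0,-t_{\gamma_0}/2)$. This changes no element of $\Gamma_+$ and no $z_\gamma$, and it makes $t_{\gamma_0}=0$. Then $t_\gamma\in W$ on the other coset $\Gamma_+\gamma_0$ as well.

Finally, choose $m$ so that $(mz_\gamma,mt_\gamma)\in N'$ for all $\gamma$ in a finite generating set of $\Gamma$. For these $\gamma$ and for $k\equiv1\pmod m$,
\[
\delta_k\gamma\delta_k^{-1}\gamma^{-1}=\big((k-1)z_\gamma,\ (k^2-1)t_\gamma\big)\in N'.
\]
Hence $\delta_k\Gamma\delta_k^{-1}\subset\Gamma$, and $\delta_k$ descends.
\end{proof}

\section{Lifting self-maps to bundles}

The first lemma is a familiar fact about finitely generated groups. It allows upper bounds to be proved in a finite cover.

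\begin{lem}\label{lift}
Every finite cover of a closed oriented Riemannian manifold $M$ has a further finite cover to which all self-maps of $M$ lift. Lifting preserves the degree and the Lipschitz constant.
\end{lem}

\begin{proof}
Let the given cover have $m$ sheets. The group $\pi_1M$ has finitely many subgroups of index at most $m$, and we take the cover corresponding to their intersection. The preimage of such a subgroup under an endomorphism again has index at most $m$. So every endomorphism maps the intersection into itself, and every self-map lifts. Degree is multiplicative under composition, and the covering is a local isometry for the pulled-back metric. This gives the last assertion.
\end{proof}

Suppose $F\to M\to B$ is a bundle of closed connected oriented aspherical manifolds, and $f$ is a self-map of $M$ with $f_*(\pi_1F)\subset\pi_1F$. Then $f_*$ induces endomorphisms of $\pi_1F$ and $\pi_1B$. Let $d_F$ and $d_B$ be their degrees, that is, their actions on top homology. The Hochschild--Serre spectral sequence \cite[VII.6]{Br} gives a natural isomorphism $H_{\rm top}(\pi_1M)\cong H_{\rm top}(\pi_1B)\otimes H_{\rm top}(\pi_1F)$, so
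\begin{equation}\label{product}
\deg f=d_Fd_B.
\end{equation}

\begin{lem}\label{circle}
Let $M$ be an oriented circle bundle with Euler number $e$ over a closed oriented surface $B$ of genus $g$. Let $f$ be a self-map of degree $d\neq0$ and Lipschitz constant $L$.
\begin{enumerate}[\quad\rm(1)]
\item If $g=1$ and $e\ne0$, then $|d|\leqslant L^{8/3}$.
\item If $g\geqslant2$ and $e=0$, then $|d|\leqslant L$.
\item If $g\geqslant2$ and $e\ne0$, then $|d|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $f_*$ preserves the central subgroup $\pi_1F\cong\Z$. In case (1) this subgroup is the kernel of $\pi_1M\to H_1(M;\Q)$. In cases (2) and (3), $f_*(\pi_1F)$ commutes with $f_*(\pi_1M)$, which has finite index because $d\ne0$. A finite-index subgroup of $\pi_1B$ has trivial centralizer, so $f_*(\pi_1F)$ projects trivially to $\pi_1B$.

Thus \eqref{product} applies. Naturality of the class of a central extension \cite[IV.3]{Br} also gives $d_Be=d_Fe$.

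In case (1) we get $d=d_B^2$. Moreover $H^1(M;\C)=H^1(B;\C)=\C^2$, and $f^*$ acts on this space with determinant $d_B$. So it has an eigenvalue $\mu$ with $|\mu|\leqslant|d_B|^{1/2}=d^{1/4}$. Lemma \ref{eigen} gives $d\leqslant d^{1/4}L^2$, that is, $d\leqslant L^{8/3}$.

In the other cases $B$ is hyperbolic, so $|d_B|=1$ and $|d|=|d_F|$. If $e\neq0$, then $d_F=d_B$, which proves (3). If $e=0$, the fiber is nonzero in $H_1(M;\C)$. Then $d_F$ is an eigenvalue on $H_1$, hence on $H^1$, and Lemma \ref{eigen} proves (2).
\end{proof}

\section{Flexible exponents of geometric 3-manifolds}\label{sec:proof}

We now prove Theorem \ref{main} for $M=\Gamma\backslash X$. We use the following facts from \cite[\S4 and Theorem 5.3]{Sc}.

\begin{enumerate}[\quad(a)]
\item If $X=\mathbb S^2\times\E^1$, then $M$ is diffeomorphic to $S^2\times S^1$ or to its quotient by the involution $(x,z)\mapsto(-x,\bar z)$.

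\item If $X$ is Nil or $\SL$, then $M$ is finitely covered by an oriented circle bundle with nonzero Euler number over a closed oriented surface. The genus is $1$ for Nil and at least $2$ for $\SL$.

\item If $X$ is $\E^3$, Sol or $\hy^2\times\E^1$, write $X=Y\times\R^r$ as in the table below. Each isometry is the product of a diffeomorphism of $Y$ and an affine map of $\R^r$. The translations of $\R^r$ that lie in $\Gamma$ form a lattice $\Lambda$. Put $T=\R^r/\Lambda$ and $Q=\Gamma/\Lambda$, so that $M=Q\backslash(Y\times T)$. Some finite-index subgroup $Q'\subset Q$ acts freely and properly on $Y$ and gives a bundle of the following kind.
\end{enumerate}
\[
\begin{tabular}{c|c|c|l}
\toprule
$X$ & $Y$ & $r$ & $Q'\backslash(Y\times T)\to Q'\backslash Y$\\ \midrule
$\E^3$ & point & $3$ & a 3-torus over a point\\
Sol & $\R$ & $2$ & a torus bundle over $S^1$ with hyperbolic monodromy\\
$\hy^2\times\E^1$ & $\hy^2$ & $1$ & a trivial circle bundle over an oriented surface, $g\geqslant2$\\
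\bottomrule
\end{tabular}
\]

Each bundle in the table has a smooth section. For Sol this is because the base is a circle and the fiber is connected. A section lifts to a $Q'$-invariant graph in $Y\times T$, so Lemma \ref{torus} gives
\begin{equation}\label{lower}
\alpha(M)\geqslant r\qquad\text{in the three cases of (c).}
\end{equation}

A finite cover of a bundle in (b) or (c) is a bundle of the same kind. By Lemma \ref{lift}, we may therefore assume, when proving upper bounds, that $M$ is itself such a bundle.

\subsection{$\alpha(M)=3$ for $\mathbb S^3$, $\E^3$ and $\mathbb S^2\times\E^1$}\label{sec:three}

The upper bound is in Lemma \ref{eigen}, and the lower bound for $\E^3$ is \eqref{lower}.

Fix a smooth $\Z^n$-periodic map $\beta:\R^n\to S^n$ which equals the north pole near the faces of the unit cube and has degree one on the cube. Suppose a smooth map from a closed oriented $n$-manifold to $S^n$ equals the north pole on an oriented coordinate cube $[0,1]^n$. Replacing it there by $x\mapsto\beta(kx)$ raises its degree by $k^n$ and gives a smooth map with Lipschitz constant $O(k)$.

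If $X=\mathbb S^3$, apply this to the constant map $M\to S^3$ and compose with the covering $S^3\to M$. The resulting self-map has degree $|\Gamma|k^3$ and Lipschitz constant $O(k)$.

If $X=\mathbb S^2\times\E^1$, start with a smooth odd self-map of $S^2$ of degree one which collapses two polar caps to their poles. Modify it as above in the northern cap, and make the antipodal modification in the southern cap. This gives an odd map $h_k$ of degree $1+2k^2$. The map $(x,z)\mapsto(h_k(x),z^k)$ commutes with the involution in (a). On either manifold it has degree $k(1+2k^2)$ and Lipschitz constant $O(k)$.

\subsection{$\alpha(M)=8/3$ for Nil}

The upper bound is Lemma \ref{circle}(1). For the lower bound, normalize $\Gamma$ as in Lemma \ref{dilation} and let $\varphi$ be given by \eqref{formula}. For $k\equiv1\pmod m$, the composition $\delta_k\circ\varphi\circ\delta_k$ descends to a self-map $f_k$ of $M$.

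Use the orthonormal frame dual to $(\re dz,\im dz,\theta)$, whose third vector is $\partial_t$. In this frame $d\delta_k=\operatorname{diag}(k,k,k^2)$. So $\delta_k$ induces a map of degree $k^4$, and $\deg f_k=k^8$. The entries $a_{ij}$ of $d\varphi$ are bounded because $M$ is compact, and $a_{33}=\theta(\varphi_*\partial_t)=0$. Hence
\[
d(\delta_k\circ\varphi\circ\delta_k)=
\begin{pmatrix}
k^2a_{11}&k^2a_{12}&k^3a_{13}\\
k^2a_{21}&k^2a_{22}&k^3a_{23}\\
k^3a_{31}&k^3a_{32}&0
\end{pmatrix}.
\]
Thus $\lip f_k=O(k^3)$ and $\alpha(M)\geqslant8/3$.

\subsection{$\alpha(M)=2$ for Sol}

The lower bound is \eqref{lower}. For the upper bound, let $M$ be a torus bundle with hyperbolic monodromy $A\in\mathrm{SL}_2(\Z)$, and let $f$ be a self-map of nonzero degree. Since $A-I$ is nonsingular, $H_1(M;\Q)=H_1(S^1;\Q)$, and the fiber group $\Z^2$ is the kernel of $\pi_1M\to H_1(M;\Q)$. So $f_*$ preserves $\Z^2$. It acts there by a matrix $P$, and on the quotient $\Z$ by an integer $q$, with $PA=A^qP$.

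By \eqref{product}, $q\det P=\deg f\ne0$. Hence $A$ and $A^q$ have the same eigenvalues, and hyperbolicity forces $q=\pm1$. Lemma \ref{eigen} with $\mu=q$ gives $|\deg f|\leqslant(\lip f)^2$.

\subsection{$\alpha(M)=1$ for $\hy^2\times\E^1$}

The lower bound is \eqref{lower}, and the upper bound is Lemma \ref{circle}(2).

\subsection{$\alpha(M)=0$ for $\hy^3$ and $\SL$}

Every self-map has degree $0$ or $\pm1$. For $\hy^3$ this follows from the simplicial volume, and for $\SL$ it is Lemma \ref{circle}(3). This completes the proof of Theorem \ref{main}. \qed

\end{document}
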